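# Learnable Concepts Do Not Compose

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether efficient learnability survives when an outcome depends on two learnable concepts instead of one. We construct a class that is efficiently learnable from statistical queries, and in the mistake-bound model, whose pairwise intersections are as hard to learn as arbitrary Boolean circuits. Efficient PAC learning is therefore closed under intersection if and only if all circuits are learnable, and statistical query learning is unconditionally not closed. We also locate the amount of noise tolerance that restores closure: for intersections of $r$ concepts, the threshold is an agnostic approximation ratio of $r/(r-1)$. Finally, we characterize the outcome distributions under which statistical query learning extends to a multi-valued hidden variable in the Predicting with Distributions model.

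## 1 Introduction

In the *Predicting with Distributions (PwD)* model of Kearns and Wu (2017), a hidden concept $c(x)$ selects the distribution from which an outcome $y$ is drawn, and the learner sees only $(x,y)$. For a single hidden bit, Kearns and Wu showed how to assemble a learner from a noise-tolerant learner for $c$ and a learner for the outcome distributions. They present this as one case of a framework with several hidden variables, and ask about multi-valued $c$.

The simplest such extension has two hidden bits $c_1(x),c_2(x)$ and the outcome $y=c_1(x)\wedge c_2(x)$. It already contains a basic question about the PAC model: *if a class is efficiently learnable, is the intersection of two of its concepts efficiently learnable?*

For sample complexity the answer is yes (Blumer et al., 1989). For running time, Kearns, Li and Valiant (1994) showed that it is yes when one of the two classes is learnable from positive examples alone. To our knowledge, no general answer was known, either from a generic assumption or unconditionally in the statistical query (SQ) model. We give both.

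### 1.1 Our Results and Techniques

Our first result shows that a single intersection can take us from the easiest learning problems to the hardest.

**Theorem 1 (Informal Statement, Completeness).** *There is a class $\mathcal C$ that is efficiently learnable from statistical queries and in the mistake-bound model, such that learning the intersection of two concepts of $\mathcal C$ is as hard as learning arbitrary circuits.*

The reduction uses no assumption. It shows that if one-way functions exist, then PAC learning, learning with classification noise and mistake-bound learning all fail to be closed under intersection. For SQ learning the failure is unconditional. The same holds with intersection replaced by any Boolean operation that depends on at least two inputs.

It is known that a good enough *agnostic* learner can be boosted to learn intersections. Our second result shows that the guarantee required by this argument is the right one.

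**Theorem 2 (Informal Statement, Threshold).** *Fix $r\ge2$, and consider efficient learners that reach error $\alpha\cdot\mathrm{opt}+\varepsilon$ on arbitrary labels. If $\alpha<r/(r-1)$, such a learner for a class yields a PAC learner for its $r$-fold intersections. For every $\alpha>r/(r-1)$, some class has such a learner while its $r$-fold intersections are as hard to learn as arbitrary circuits.*

We then return to the PwD model.

**Theorem 3 (Informal Statement, Multi-Valued Concepts).** *Fix outcome distributions $P_0,\dots,P_{q-1}$ on a finite set, not all equal. Every SQ-learnable class of $q$-valued concepts remains SQ-learnable in the PwD model if and only if the $P_i$ are linearly independent.*

Two distinct distributions are always linearly independent, which explains why the binary case is special.

All three lower bounds come from one construction. Given a circuit $\chi$, we color its inputs with two colors and write

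$$\chi=(\chi\vee[\text{color}\ne1])\wedge(\chi\vee[\text{color}\ne2]).$$

The coloring encodes the description of $\chi$, and it disappears from the intersection. The negative examples of either factor, however, all have the same color. We design the coloring so that *every* sufficiently spread distribution that favors one color reveals the description through its low-degree moments. A learner for one factor can then memorize the heavy points and, if much negative mass remains, read off the circuit.

The main difficulty is that the example distribution is chosen after the circuit, and may be designed to hide the encoding. We overcome it by showing that the moments of every spread distribution have norm bounded *independently of the length of the code* used for the encoding. This lets us choose a code long enough to be list-decoded against whatever the adversary does.

### 1.2 Related Works

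Closure under Boolean operations holds information-theoretically for PAC learning, and also for online and private learning (Alon et al., 2020). Our completeness result uses a prediction-preserving reduction in the sense of Pitt and Warmuth (1990). The positive half of Theorem 2 is the argument of Kearns, Schapire and Sellie (1994), with the constant made explicit.

Representation-independent hardness is known for intersections of a *growing* number of halfspaces (Klivans and Sherstov, 2009; Daniely and Vardi, 2021). This is consistent with closure, since each intersection may raise the degree of the running time. For two halfspaces, Alman, Patel and Servedio (2026) give a $2^{\tilde O(\sqrt n)}$-time algorithm. Our class is built for the purpose, and we do not settle that problem.

One conditional counterexample for plain PAC learning can be pieced together from known results. The XOR of a parity and a halfspace is hard to learn if XOR-majority generators are pseudorandom (Applebaum and Lovett, 2018; Daniely and Vardi, 2021). It is also the intersection of two concepts of the form "parity or halfspace," which are learnable by the theorem of Kearns, Li and Valiant. This route needs a specific assumption, and its factors are neither SQ-learnable nor known to tolerate noise.

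Concepts that leak their own cryptographic key have been used to separate other learning models (Blum, 1994; Feldman, 2009), and we borrow that idea. Patel (2026) separated distribution-free SQ learning from dimension complexity, and our class gives another such separation (Section 4). Diakonikolas, Ma, Ren and Tzamos (2025) proved superpolynomial SQ lower bounds for multiclass linear classifiers under certain noise matrices, already with three labels. Theorem 3 treats every noise matrix, for general classes. Its positive half is the standard correction for invertible noise (Kearns, 1998; van Rooyen and Williamson, 2018).

## 2 Preliminaries

### 2.1 Learning Models

A concept class $\mathcal C=(\mathcal C_n)$ consists of functions from strings of length $\mathrm{poly}(n)$ to a fixed finite label set, each computed by a circuit of size $\mathrm{poly}(n)$. Learning is distribution-free, hypotheses may be arbitrary circuits, and *efficient* means polynomial in $n$, $1/\varepsilon$ and $1/\delta$. For a Boolean class, $\mathcal C^{\wedge r}$ denotes the intersections of $r$ concepts of $\mathcal C$.

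**Approximate learning.** For a distribution on labeled examples, let $\mathrm{err}(h)=\Pr[h(x)\ne y]$ and $\mathrm{opt}=\min_{c\in\mathcal C_n}\mathrm{err}(c)$. An *$\alpha$-approximate learner* finds $h$ with $\mathrm{err}(h)\le\alpha\cdot\mathrm{opt}+\varepsilon$ on every such distribution. In particular, it is a PAC learner.

**Statistical queries.** An SQ algorithm asks for $\mathbb E[\psi(x,y)]$, where $|\psi|\le1$, and receives an answer correct to within a tolerance. An efficient one runs in polynomial time, with efficiently computable queries and inverse-polynomial tolerance. For Boolean classes it can be simulated under classification noise (Kearns, 1998).

**Mistake bounds.** An efficient mistake-bound learner predicts the labels of an arbitrary sequence of examples, using polynomial time per example and making polynomially many mistakes.

**PwD learning.** Let $P_0,\dots,P_{q-1}$ be fixed distributions with full support on a finite set $\mathcal Y$. The learner sees $(x,y)$ with $y\sim P_{c(x)}$. It must output a computable map $x\mapsto Q_x$ with $\mathbb E_x\,\mathrm{KL}(P_{c(x)}\|Q_x)\le\varepsilon$. Unlike Kearns and Wu, we let the learner know the $P_i$. This only strengthens our lower bounds.

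### 2.2 Two Tools

Norms are Euclidean unless marked. For $b\in\{\pm1\}^N$ and $T\subseteq[N]$, write $b^T=\prod_{i\in T}b_i$. We write $G$ for the standard Gaussian measure on $\mathbb R$. Both tools below are standard in spirit, and are proved in the appendix.

**Lemma 1 (Decoding from a real vector).** *For every $n$ and $\rho\in(0,1)$ there is a map $E:\{0,1\}^n\to\{\pm1\}^N$, with $N=\mathrm{poly}(n/\rho)$, that is computable in time $\mathrm{poly}(n/\rho)$ and has the following property. Given a nonzero $v\in\mathbb Q^N$, one can compute in polynomial time a list containing every $z$ with $|\langle E(z),v\rangle|\ge\rho\sqrt N\,\|v\|$. We may take $N$ to exceed any given polynomial in $n$.*

**Lemma 2 (Small moments imply a Gaussian sum).** *For every $\gamma>0$ there is an even integer $D$ with the following property. Let $N\ge D$, let $a\in\{\pm1\}^N$, and let $b$ be a random vector in $\{\pm1\}^N$ such that*

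$$\Big|\sum_{|T|=j}a^T\,\mathbb E[b^T]\Big|\le \frac{N^{j/2}}{D}\qquad\text{for all }1\le j\le D.$$

*Then $\big|\Pr[\langle a,b\rangle/\sqrt N\in I]-G(I)\big|\le\gamma$ for every interval $I$.*

## 3 Colorings That Reveal Their Keys

This section develops the building block for all our results. Fix constants $r\ge2$ and $0<\gamma<1-1/r$.

### 3.1 The Construction

We choose parameters in the following order.

1. Let $D$ be the constant of Lemma 2 for accuracy $\gamma/2$.
2. Let $A=4(2n)^{D/2}+2$ and $\rho=1/(2D(A+1))$.
3. Let $E$ be the code of Lemma 1 for this $\rho$, with length $N\ge\max\{n,D\}$.
4. Let $\Phi(b)=(b^T)_{1\le|T|\le D}$, let $m$ be its dimension, and put $J=4m$ and $K=Jm$.

All of these quantities are polynomially bounded in $n$. The order matters: $A$ is fixed before $N$.

A *seed* $\sigma$ lists the coefficients of a polynomial of degree less than $J$ over $\mathbb F_{2^N}$. Evaluating it defines a map $h_\sigma:\{0,1\}^n\to\{\pm1\}^N$. For a random seed, the values of $h_\sigma$ are uniform and $J$-wise independent.

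Partition $\mathbb R$ into intervals $I_1,\dots,I_r$ with rational endpoints and $|G(I_i)-1/r|\le\gamma/2$. For a *key* $z\in\{0,1\}^n$, define

$$\mathrm{col}_{\sigma,z}(x)=i\quad\Longleftrightarrow\quad \langle E(z),h_\sigma(x)\rangle/\sqrt N\in I_i .$$

**Definition 1 (Spread distribution, good seed).** A distribution $\nu$ on $\{0,1\}^n$ is *spread* if no point has probability above $1/K$. A seed $\sigma$ is *good* if $\|\mathbb E_{x\sim\nu}\Phi(h_\sigma(x))\|\le A$ for every spread $\nu$.

**Lemma 3.** *A random seed is good with probability at least $1-2^{-n}$.*

The proof, in the appendix, shows that in any direction only a few of the $2^n$ vectors $\Phi(h_\sigma(x))$ are large.

### 3.2 Recovering the Key

We now show that a spread distribution cannot favor a color without giving away the key.

**Lemma 4 (Revealing Lemma).** *There is a polynomial-time algorithm* Decode *that maps a vector $\hat M\in\mathbb Q^m$ to a list of keys, with the following guarantee. Let $\sigma$ be good, let $\nu$ be spread, and suppose that some color of $\mathrm{col}_{\sigma,z}$ has probability greater than $1/r+\gamma$ under $\nu$. If $\hat M$ is within distance $1/(2D)$ of $M=\mathbb E_{x\sim\nu}\Phi(h_\sigma(x))$, then the list contains $z$.*

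*Proof.* For each $R\subseteq[N]$ with $|R|<D$, define $v_R\in\mathbb Q^N$ by $v_R(i)=\hat M_{R\cup\{i\}}$ for $i\notin R$, and $v_R(i)=0$ for $i\in R$. Decode applies Lemma 1 to every nonzero $v_R$ and returns the union of the lists.

Let $a=E(z)$. The conclusion of Lemma 2 fails for $b=h_\sigma(x)$ with $x\sim\nu$. So for some $1\le j\le D$ we have $|\sum_{|T|=j}a^TM_T|>N^{j/2}/D$. By Cauchy–Schwarz, replacing $M$ by $\hat M$ changes this sum by at most $N^{j/2}/(2D)$. Summing over the sets $R$ of size $j-1$,

$$\sum_R|\langle a,v_R\rangle|\ \ge\ \Big|\sum_Ra^R\langle a,v_R\rangle\Big|\ =\ j\,\Big|\sum_{|T|=j}a^T\hat M_T\Big|\ >\ \frac{jN^{j/2}}{2D}.$$

Since $\sigma$ is good, $\|\hat M\|\le A+1$, and hence $\sum_R\|v_R\|^2\le j(A+1)^2$. There are at most $N^{j-1}$ sets $R$, so

$$\rho\sqrt N\sum_R\|v_R\|\ \le\ \rho\sqrt j\,(A+1)N^{j/2}\ =\ \frac{\sqrt j\,N^{j/2}}{2D}.$$

Comparing the two displays, some $R$ satisfies $|\langle a,v_R\rangle|>\rho\sqrt N\|v_R\|$. This $v_R$ is nonzero, and its list contains $z$. ∎

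### 3.3 Learning Self-Revealing Classes

Our instances are pairs $(\sigma',x)$, where $\sigma'$ is a seed and $x\in\{0,1\}^n$. The instances with $\sigma'=\sigma$ form the *slice* of $\sigma$. Placing the seed in the instance allows one uniform algorithm to handle all good seeds.

**Definition 2 (Self-revealing class).** Fix a set of $q$ labels, one of which is the *default*. Consider functions $c_{\sigma,z,i}$, where $i$ ranges over a fixed finite set, that can be evaluated in polynomial time given $(\sigma,z,i)$. Suppose that:

- $c_{\sigma,z,i}$ takes the default label outside the slice of $\sigma$;
- for each other label $\ell$, all $x$ with $c_{\sigma,z,i}(\sigma,x)=\ell$ have the same color under $\mathrm{col}_{\sigma,z}$.

Then the functions $c_{\sigma,z,i}$ with $\sigma$ good form a *self-revealing class*.

**Lemma 5.** *Every self-revealing class has an efficient SQ learner that is $(1/\kappa)$-approximate, where $\kappa=1-1/r-\gamma$.*

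*Proof.* Let $\eta=\varepsilon/(4q)$ and $\theta=\eta/K$. The learner has four steps.

1. Find a set $H$ of at most $2/\theta$ instances that includes every instance of probability at least $\theta$. To do so, extend prefixes one bit at a time. Estimate their probabilities to within $\theta/4$, and keep those whose estimate is at least $3\theta/4$. In the same way, find a set $\Sigma$ of at most $2/\eta$ seeds that includes every seed of probability at least $\eta$.

2. For each instance in $H$, estimate its joint probability with each label to within $\varepsilon\theta/16$. Let $g$ assign it the label with the largest estimate. The error of $g$ on $H$ exceeds that of any other function on $H$ by at most $\varepsilon/4$.

3. For each $\sigma'\in\Sigma$ and each non-default label $\ell$, let $B_{\sigma',\ell}$ be the event that the instance lies in the slice of $\sigma'$, lies outside $H$, and has label $\ell$. Estimate the conditional mean of $\Phi(h_{\sigma'}(x))$ given $B_{\sigma',\ell}$ by ratios of queries, skipping the pair if the estimated denominator is not positive. Run Decode on the result. With tolerance $\eta/(8Dm)$, the estimate is within distance $1/(2D)$ of the truth whenever $\Pr[B_{\sigma',\ell}]\ge\eta$.

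4. Form candidates that equal $g$ on $H$. Outside $H$, one candidate is the default label. The others are $c_{\sigma',z',i}$, for every key $z'$ decoded under $\sigma'$ and every $i$. Estimate each candidate's error to within $\varepsilon/8$, and return the best.

Let $c^*=c_{\sigma,z,i}$ attain $\mathrm{opt}$. If $z$ is decoded under $\sigma$, then some candidate has error at most $\mathrm{opt}+\varepsilon/4$.

Suppose it is not, and consider a non-default label $\ell$ with $\Pr[B_{\sigma,\ell}]\ge\eta$. Then $\sigma\in\Sigma$, and the law of $x$ given $B_{\sigma,\ell}$ is spread, because $\theta/\eta=1/K$. By Lemma 4, no color has conditional probability above $1/r+\gamma$. But $c^*$ predicts $\ell$ on only one color. It therefore errs on at least a $\kappa$ fraction of $B_{\sigma,\ell}$.

Now consider the default candidate outside $H$. Off the slice of $\sigma$ it agrees with $c^*$. On the slice it errs exactly on the disjoint events $B_{\sigma,\ell}$, and those of probability below $\eta$ contribute at most $q\eta=\varepsilon/4$. Including $H$, its total error is at most $\mathrm{opt}/\kappa+\varepsilon/2$. In both cases, the selection in Step 4 loses at most a further $\varepsilon/4$. ∎

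**Lemma 6.** *Every self-revealing class has an efficient mistake-bound learner.*

*Proof.* Predict the default label, except on instances whose label has already been seen. Each mistake supplies a new instance from the target's slice, and in particular reveals $\sigma$. After at most $qK$ mistakes, there are $K$ distinct instances with the same non-default label.

The uniform distribution on these instances is spread and has a single color. Lemma 4 therefore gives a polynomial-size list of concepts containing the target. Run the halving algorithm on this list. ∎

## 4 Intersections of Learnable Concepts

Let $\chi_z:\{0,1\}^n\to\{0,1\}$, for $z\in\{0,1\}^n$, be any family for which $(z,x)\mapsto\chi_z(x)$ is computable in polynomial time. We will use two such families:

- the *parity family*, $\chi_z(x)=\langle z,x\rangle\bmod2$;
- the *universal family*, in which $z$ describes a circuit that reads an initial segment of $x$.

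By padding, a learner for the universal family learns all polynomial-size circuits.

**Theorem 4 (Formal version of Theorem 1 and the negative half of Theorem 2).** *Fix such a family, an integer $r\ge2$, and a constant $\alpha>r/(r-1)$. There is a Boolean class $\mathcal C$ on instances $(\sigma,x)$ such that:*

1. *$\mathcal C$ has an efficient $\alpha$-approximate SQ learner and an efficient mistake-bound learner.*
2. *For all but a $2^{-n}$ fraction of seeds $\sigma$, and for every $z$, there are $c_1,\dots,c_r\in\mathcal C_n$ with*

$$c_1(\sigma,x)\wedge\dots\wedge c_r(\sigma,x)=\chi_z(x)\qquad\text{for all }x.$$

*Proof.* Choose $\gamma>0$ with $1-1/r-\gamma\ge1/\alpha$. For $i\in[r]$, define

$$c_{\sigma,z,i}(\sigma',x)=0\quad\Longleftrightarrow\quad\sigma'=\sigma,\quad\chi_z(x)=0\quad\text{and}\quad\mathrm{col}_{\sigma,z}(x)=i.$$

Let $\mathcal C$ consist of these functions for good $\sigma$. It is self-revealing with default label $1$, so Lemmas 5 and 6 give the first claim. Every $x$ has exactly one color, so $\bigwedge_ic_{\sigma,z,i}(\sigma,x)=\chi_z(x)$. Lemma 3 completes the second claim. ∎

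The seed in the second claim does not depend on $z$. A reduction can therefore choose it without knowing the target.

**Corollary 1.** *The following are equivalent.*

- *(a) $\mathcal C^{\wedge2}$ is efficiently PAC learnable whenever $\mathcal C$ is.*
- *(b) $\mathcal C^{\wedge2}$ is efficiently PAC learnable whenever $\mathcal C$ is efficiently learnable both from statistical queries and in the mistake-bound model.*
- *(c) Polynomial-size circuits are efficiently PAC learnable.*

*Proof.* Clearly (c) implies (a), and (a) implies (b). Assume (b), and take $\mathcal C$ from Theorem 4 with $r=2$ and the universal family. Pad so that $2^{-n}\le\delta/2$.

To learn $\chi_z$, draw one random seed $\sigma$ and convert each example $(x,\chi_z(x))$ into $((\sigma,x),\chi_z(x))$. If $\sigma$ is good, these examples are labeled by a concept of $\mathcal C^{\wedge2}$. Run the learner for that class with confidence parameter $\delta/2$, and return $x\mapsto h(\sigma,x)$, where $h$ is its hypothesis. ∎

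This reduction works for every $r$. It also simulates statistical queries and membership queries, since the intersection equals $1$ off the slice. Known lower bounds therefore transfer.

**Corollary 2.** *Let $\mathcal C$ be as in Theorem 4.*

1. *For the parity family, every SQ learner for $\mathcal C^{\wedge r}$ needs $2^{\Omega(n)}$ queries or tolerance $2^{-\Omega(n)}$.*
2. *For the universal family, if one-way functions exist, then $\mathcal C^{\wedge r}$ cannot be efficiently learned even weakly, and even with membership queries.*

*Proof.* The first claim follows from the SQ lower bound for parities under the uniform distribution (Kearns, 1998; Blum et al., 1994). For the second, one-way functions yield pseudorandom functions with polynomial-size circuits (Goldreich et al., 1986; Håstad et al., 1999). No efficient algorithm weakly learns these with membership queries. ∎

Intersection plays no special role.

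**Corollary 3.** *There is a class $\mathcal C'$, efficiently learnable from statistical queries and in the mistake-bound model, with the following property. For every fixed Boolean function $g$ that depends on at least two inputs, learning the functions $g(c_1,\dots,c_k)$ with $c_i\in\mathcal C'$ is as hard as learning polynomial-size circuits.*

*Proof.* Take $r=2$ and the universal family, and add complements and constants to $\mathcal C$. Trying the learners for the three parts in turn learns the union.

Some restriction of $g$ to two inputs depends on both. Otherwise, an edge of the cube on which $g$ changes would force a change on every parallel edge and on no other edge, so $g$ would depend on one input only.

Up to negations, this restriction is AND or XOR. We have already treated AND. The zero sets of $c_{\sigma,z,1}$ and $c_{\sigma,z,2}$ are disjoint, so their XOR equals $\neg\chi_z$ on the slice. ∎

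The XOR identity also shows that our class is far from a class of halfspaces. If the class for the parity family were realized by homogeneous halfspaces in dimension $d$, then the parity matrix would have sign-rank at most $d^2$. Forster's (2002) bound gives $d\ge2^{n/4}$.

We now show that the ratio in Theorem 4 cannot be lowered.

**Theorem 5 (Formal version of the positive half of Theorem 2).** *If a Boolean class $\mathcal C$ has an efficient $\alpha$-approximate learner for a constant $\alpha<r/(r-1)$, then $\mathcal C^{\wedge r}$ is efficiently PAC learnable.*

*Proof.* Let the target be $c_1\wedge\dots\wedge c_r$, and let $p$ be the probability of a negative example under an arbitrary distribution. Each $c_i$ accepts all positive examples, and some $c_i$ rejects at least a $1/r$ fraction of the negative ones. Hence $\mathrm{opt}\le(1-1/r)p$.

Put $\lambda=\alpha(1-1/r)<1$. The approximate learner has error at most $\lambda p+\varepsilon$, and the constant $0$ has error $1-p$. The better of the two has error at most $\lambda/(1+\lambda)+\varepsilon$, which is a constant below $1/2$ for small $\varepsilon$. Boosting (Schapire, 1990) completes the proof. ∎

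## 5 Multi-Valued Hidden Concepts

Call a class of $q$-valued concepts *SQ-learnable* if it has an efficient SQ learner when the true labels $c(x)$ are observed.

**Theorem 6 (Formal version of Theorem 3).** *Let $P_0,\dots,P_{q-1}$ have full support on a finite set $\mathcal Y$, and suppose that they are not all equal.*

1. *If they are linearly independent, then every SQ-learnable class has an efficient SQ learner in the PwD model.*
2. *If they are linearly dependent, then there are an SQ-learnable class and a constant $\varepsilon_0>0$ such that PwD learning to error $\varepsilon_0$, with success probability $1/2$, needs $2^{\Omega(n)}$ queries or tolerance $2^{-\Omega(n)}$.*
3. *If two of them coincide, then there is an SQ-learnable class for which PwD learning, by any algorithm, is as hard as PAC learning polynomial-size circuits.*

We treat three cases.

**Independent distributions.** Choose functions $\varphi_\ell:\mathcal Y\to\mathbb R$ with $\mathbb E_{P_i}[\varphi_\ell]=\mathbf 1[i=\ell]$. A query $\psi(x,c(x))$ has the same expectation as $\sum_\ell\psi(x,\ell)\varphi_\ell(y)$, which is bounded by a constant. We can therefore run the SQ learner and obtain a hypothesis $h$. Predicting with $P_{h(x)}$ has error at most $\Pr[h(x)\ne c(x)]\cdot\max_{i,j}\mathrm{KL}(P_i\|P_j)$. This proves the first claim.

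**A repeated distribution.** Relabel so that $P_1=P_2\ne P_0$. Take $r=2$, $\gamma=1/4$ and default label $0$. On the slice of $\sigma$, put

$$c_{\sigma,z}(\sigma,x)=\begin{cases}0&\text{if }\chi_z(x)=1,\\ \mathrm{col}_{\sigma,z}(x)&\text{if }\chi_z(x)=0.\end{cases}$$

This class is self-revealing, and so it is SQ-learnable by Lemma 5. The outcome is drawn from $P_0$ when $\chi_z(x)=1$, and from $P_1$ otherwise. Examples and statistical queries for $\chi_z$ thus simulate those of the PwD problem.

Given a hypothesis $Q$, predict $\chi_z(x)$ according to which of $P_0$ and $P_1$ is closer to $Q_{(\sigma,x)}$ in total variation. By Pinsker's inequality, each wrong prediction costs a fixed positive amount of KL divergence. So PwD error $\varepsilon$ gives classification error $O(\varepsilon)$. The universal family now proves the third claim, and the parity family proves the second claim in this case.

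**Distinct but dependent distributions.** The coefficients of a linear dependence sum to zero. Splitting them by sign gives probability vectors $\pi^1,\pi^2$ on the labels, with disjoint supports, such that

$$\sum_i\pi^1_iP_i=\sum_i\pi^2_iP_i=:\bar P.$$

We let each color choose its labels from one of these two vectors. The label then reveals the color, while the outcome looks like $\bar P$ for both colors.

Formally, take $r=2$, $\gamma=1/4$ and $n=2s$, and let $F=\mathbb F_{2^s}$. Write $x=(x_0,x_1)\in F^2$, and use keys $z\in F$, padded to $n$ bits. For $j=1,2$, choose an efficiently computable map $g_j$ from $F$ to the support of $\pi^j$ that sends the uniform distribution to within $O(2^{-s})$ of $\pi^j$. Use any default label, and put

$$c_{\sigma,z}(\sigma,x)=g_j(x_0+zx_1),\qquad\text{where }j=\mathrm{col}_{\sigma,z}(x).$$

The supports are disjoint, so the class is self-revealing and hence SQ-learnable. The following lemma, proved in the appendix, completes the proof of Theorem 6.

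**Lemma 7.** *There is a constant $\varepsilon_0>0$ such that, for all large $s$, some good seed $\sigma$ has the following property. Let $x$ be uniform on the slice of $\sigma$, and let the key be uniform. Any algorithm that makes at most $2^{s/8}$ queries, each of tolerance at least $2^{-s/8}$, reaches PwD error $\varepsilon_0$ with probability $O(2^{-s/8})$.*

## 6 Future Work

Theorems 4 and 5 leave open the single ratio $\alpha=r/(r-1)$. Our class depends on $\alpha$, and the degree of its learner's running time grows as $\alpha$ approaches this value.

For distinct but dependent outcome distributions, our lower bound applies only to SQ algorithms. It would be interesting to extend it to all efficient algorithms under a standard assumption. The obstacle is that the choice of label and the coloring depend on the same key.

Finally, the complexity of learning two halfspaces remains open. Our results show that a polynomial-time algorithm would have to use more about halfspaces than their learnability in the models considered here.

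## References

- J. Alman, S. Patel and R. Servedio. Learning functions of halfspaces. arXiv:2603.08700, 2026.
- N. Alon, A. Beimel, S. Moran and U. Stemmer. Closure properties for private classification and online prediction. *COLT*, 2020.
- B. Applebaum and S. Lovett. Algebraic attacks against random local functions and their countermeasures. *SIAM J. Comput.*, 2018.
- A. Blum. Separating distribution-free and mistake-bound learning models over the Boolean domain. *SIAM J. Comput.*, 1994.
- A. Blum, M. Furst, J. Jackson, M. Kearns, Y. Mansour and S. Rudich. Weakly learning DNF and characterizing statistical query learning using Fourier analysis. *STOC*, 1994.
- A. Blumer, A. Ehrenfeucht, D. Haussler and M. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *JACM*, 1989.
- A. Daniely and G. Vardi. From local pseudorandom generators to hardness of learning. *COLT*, 2021.
- I. Diakonikolas, M. Ma, L. Ren and C. Tzamos. Statistical query hardness of multiclass linear classification with random classification noise. *ICML*, 2025.
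- V. Feldman. On the power of membership queries in agnostic learning. *JMLR*, 2009.
- J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. *JCSS*, 2002.
- O. Goldreich, S. Goldwasser and S. Micali. How to construct random functions. *JACM*, 1986.
- J. Håstad, R. Impagliazzo, L. Levin and M. Luby. A pseudorandom generator from any one-way function. *SIAM J. Comput.*, 1999.
- M. Kearns. Efficient noise-tolerant learning from statistical queries. *JACM*, 1998.
- M. Kearns, M. Li and L. Valiant. Learning Boolean formulas. *JACM*, 1994.
- M. Kearns, R. Schapire and L. Sellie. Toward efficient agnostic learning. *Machine Learning*, 1994.
- M. Kearns and Z. S. Wu. Predicting with distributions. *COLT*, 2017.
- A. Klivans and A. Sherstov. Cryptographic hardness for learning intersections of halfspaces. *JCSS*, 2009.
- R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
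- S. Patel. A separation between distribution-free SQ learning and dimension complexity. arXiv:2609.19780, 2026.
- L. Pitt and M. Warmuth. Prediction-preserving reducibility. *JCSS*, 1990.
- B. van Rooyen and R. Williamson. A theory of learning with corrupted labels. *JMLR*, 2018.
- R. Schapire. The strength of weak learnability. *Machine Learning*, 1990.
- M. Sudan, L. Trevisan and S. Vadhan. Pseudorandom generators without the XOR lemma. *JCSS*, 2001.

## A Missing Details and Proofs

### A.1 Missing Proofs in Section 2

*Proof of Lemma 1.* We use the following fact about Reed–Solomon codes concatenated with Hadamard codes (see Sudan, Trevisan and Vadhan, 2001). For all $n$ and $\beta>0$ there is a code $E:\{0,1\}^n\to\{\pm1\}^N$, with $N=\mathrm{poly}(n/\beta)$, such that two tasks take time $\mathrm{poly}(n/\beta)$: encoding, and listing all $z$ with $\langle E(z),w\rangle\ge\beta N$ for a given $w\in\{\pm1\}^N$. Repeating each codeword increases $N$ and preserves this property, since we can decode each block separately.

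Take $\beta=\rho^2/4$. Decode all words $\mathrm{sign}(v-t\mathbf 1)$ and $\mathrm{sign}(-v-t\mathbf 1)$, as $t$ ranges over the reals that produce no zero coordinate. There are at most $2(N+1)$ such words, and rescaling $v$ does not change them.

For the analysis, rescale and change sign so that $\|v\|^2=N$ and $\langle a,v\rangle\ge\rho N$, where $a=E(z)$. Let $v'$ be $v$ with its coordinates clipped to $[-2/\rho,2/\rho]$. Then

$$\|v-v'\|_1\le\sum_{|v_i|>2/\rho}|v_i|\le\frac\rho2\|v\|^2,$$

so $\langle a,v'\rangle\ge\rho N/2$. If $t$ is uniform on $[-2/\rho,2/\rho]$, then $\mathbb E\,\mathrm{sign}(v_i-t)=\rho v'_i/2$. Hence some $t$ gives $\langle a,\mathrm{sign}(v-t\mathbf 1)\rangle\ge\rho^2N/4$, and $z$ is listed. ∎

*Proof of Lemma 2.* Multiplying $b$ coordinatewise by $a$, we may assume that $a=\mathbf 1$. Put $p_j(b)=N^{-j/2}\sum_{|T|=j}b^T$ and $t=p_1$. Let $\mathbb E_U$ denote expectation under the uniform distribution on the cube.

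Fix $l\le N$. On the cube, $t^l$ is a symmetric multilinear polynomial of degree at most $l$. So $t^l=\sum_{j=0}^l\lambda_jp_j$, with $\lambda_0=\mathbb E_U[t^l]$. The $p_j$ are orthogonal under $U$, and for $j\ge1$ we have $\mathbb E_U[p_j^2]=\binom Nj/N^j\ge j^{-j}$. Also $\mathbb E_U[t^{2l}]\le(2l)^l$. Hence each $|\lambda_j|$ is bounded by a function of $l$ alone.

Suppose the lemma fails, and take a counterexample for every even $D$. Along this sequence $N\to\infty$, and $|\mathbb E[p_j]|\le1/D$ for $1\le j\le D$. For each fixed $l$ it follows that $\mathbb E[t^l]-\mathbb E_U[t^l]\to0$, while $\mathbb E_U[t^l]$ tends to the $l$-th Gaussian moment.

The Gaussian is determined by its moments, so $t$ converges in distribution to $G$. Since $G$ has a continuous distribution function, the convergence is uniform over intervals. This is a contradiction. ∎

### A.2 Missing Proofs in Section 3

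*Proof of Lemma 3.* Fix a unit vector $v\in\mathbb R^m$. The polynomial $f(b)=\langle v,\Phi(b)\rangle$ has degree at most $D$, and has $L^2$ norm $1$ under the uniform distribution. Hypercontractivity (O'Donnell, 2014, Theorem 9.21) bounds its $L^{2n}$ norm by $(2n)^{D/2}$. With $\tau=2(2n)^{D/2}$, Markov's inequality gives

$$\Pr[|f(b)|>\tau]\le2^{-2n}.$$

Call $x$ *exceptional for $v$* if $|f(h_\sigma(x))|>\tau$. By $J$-wise independence, the probability that there are $J$ distinct exceptional points is at most $2^{nJ}\cdot2^{-2nJ}=2^{-nJ}$.

Take a $1/2$-net of the unit sphere of size at most $5^m$. Except with probability $5^m2^{-4nm}\le2^{-n}$, every vector of the net has fewer than $J$ exceptional points. Suppose this holds, and let $\nu$ be spread. Since $\|\Phi(b)\|=\sqrt m$, every $v$ in the net satisfies

$$\big\langle v,\mathbb E_\nu\Phi(h_\sigma(x))\big\rangle\le\tau+\frac JK\sqrt m\le\tau+1.$$

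The norm of a vector is at most twice its largest inner product with the net. Hence $\|\mathbb E_\nu\Phi(h_\sigma(x))\|\le2\tau+2=A$. ∎

### A.3 Missing Proofs in Section 5

*Proof of Lemma 7.* Regard distributions on $\mathcal Y$ as vectors. For $z,z'\in F$ and uniform $x\in F^2$, define

$$d_z(x)=P_{c_{\sigma,z}(\sigma,x)}-\bar P,\qquad\Gamma_{zz'}=\mathbb E_x\langle d_z(x),d_{z'}(x)\rangle.$$

We first choose the seed. For random $\sigma$, the entry $\Gamma_{zz'}$ is an average of $2^{2s}$ terms of absolute value at most $2$. The term for $x$ depends on $\sigma$ only through $h_\sigma(x)$. The terms are thus pairwise independent, and $\mathrm{Var}(\Gamma_{zz'})\le4\cdot2^{-2s}$.

To compute the mean of $\Gamma_{zz'}$, replace $h_\sigma(x)$ by a uniform $b\in\{\pm1\}^N$ independent of $x$. Conditioning on $b$ fixes the two colors.

- If $z\ne z'$, then $x_0+zx_1$ and $x_0+z'x_1$ are independent and uniform. For either color $j$ and uniform $\omega\in F$, the mean of $P_{g_j(\omega)}-\bar P$ has norm $O(2^{-s})$. Hence $|\mathbb E\,\Gamma_{zz'}|=O(2^{-2s})$.
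- If $z=z'$, we use that the $P_i$ are distinct. Some label in the support of $\pi^1$ or $\pi^2$ then has $P_i\ne\bar P$. By Lemma 2, each color has probability at least $1/4$ under uniform $b$. So there is a constant $c_0>0$ with $\mathbb E\,\Gamma_{zz}\ge2c_0$ for all $z$ and all large $s$.

It follows that $\mathbb E\|\Gamma\|_F^2=O(2^s)$. By Chebyshev's inequality and a union bound, all diagonal entries are at least $c_0$ except with probability $O(2^{-s})$. Combining these facts with Markov's inequality and Lemma 3, we can fix a good seed for which

$$\|\Gamma\|_F=O(2^{s/2})\qquad\text{and}\qquad\min_z\Gamma_{zz}\ge c_0.$$

For a query $\psi$, let $\Delta_z(\psi)=\mathbb E_x\langle\psi(x,\cdot),d_z(x)\rangle$. This is the difference between the expectation of $\psi$ under key $z$ and its expectation when $y\sim\bar P$ independently of $x$. Since $\Gamma$ is the Gram matrix of the functions $d_z$,

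$$\sum_z\Delta_z(\psi)^2\le\|\Gamma\|_{\mathrm{op}}\,\mathbb E_x\|\psi(x,\cdot)\|^2=O(2^{s/2}).$$

So $|\Delta_z(\psi)|>2^{-s/8}$ for only an $O(2^{-s/4})$ fraction of keys.

Fix the learner's randomness, and answer each query as though $y\sim\bar P$ independently of $x$. These answers are valid for all but an $O(2^{-s/8})$ fraction of keys, and the resulting hypothesis $Q$ does not depend on the key.

Apply the same bound to $\psi(x,y)=Q_x(y)-\bar P(y)$. For all but a further $O(2^{-s/4})$ fraction of keys, and for large $s$,

$$\mathbb E_x\|P_{c_{\sigma,z}(\sigma,x)}-Q_x\|^2\ \ge\ \Gamma_{zz}-2\Delta_z(\psi)\ \ge\ c_0/2.$$

By Pinsker's inequality, the PwD error for these keys is at least $c_0/4$. Taking $\varepsilon_0=c_0/5$ and averaging over the learner's randomness proves the lemma. ∎
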